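\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\den}{den}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Cl}{Cl}

\title{Fano varieties with small absolute complexity}
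\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the absolute complexities of klt Fano varieties of all dimensions up to the value $5/2$. There are exactly $66$ of them. Between $5/2$ and $3$, every fraction whose denominator $N$ satisfies $\varphi(N)\leq 12$ occurs, and none with $\varphi(N)>20$ does. The largest value below $3$ is $3-1/66$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The ground field is $\C$ throughout.

\noindent\textbf{Complexity in birational geometry}. The complexity of a pair $(X,B)$, introduced by Shokurov \cite{Sho00}, is $\dim X+\operatorname{rank}\Cl(X)-|B|$, where $|B|$ is the sum of the coefficients of $B$. Minimizing over all log Calabi--Yau structures on a Fano variety $X$ gives its \emph{absolute complexity} $\hat c(X)$. This number measures how far $X$ is from being toric. Moraga recently showed that it can replace the dimension in several boundedness theorems, including the boundedness of complements \cite{Mor26}. It is therefore natural to sort Fano varieties by absolute complexity, and the first step is to find out which values occur.

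\noindent\textbf{The spectrum of absolute complexities}. Let $\cC$ be the set of absolute complexities of klt Fano varieties of all dimensions. The following is known about $\cC$.
\begin{itemize}
\item Its elements are nonnegative, and the only one below $1$ is $0$, which characterizes toric varieties \cite{BMSZ18}.
\item We have $\cC\cap[0,3/2]=\{0,1,3/2\}$; see \cite[Section 1]{Mor26} and the references there.
\item It consists of rational numbers and has no accumulation point \cite[Corollary 1.2]{Mor26}.
\item It meets every class in $\Q/\Z$, and the size of $\cC\cap[n,n+1]$ grows at least doubly exponentially with $n$ \cite[Examples 7.2 and 7.3]{Mor26}.
\end{itemize}
Moraga asks which rational numbers lie in $\cC$ \cite[Question 7.4]{Mor26}. We answer this completely up to $5/2$, and up to $3$ apart from an explicit finite set of fractions. We write $\den(x)$ for the denominator of $x$ in lowest terms and $\varphi$ for Euler's function.

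\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}
\item The set $\cC\cap[0,5/2]$ has $66$ elements. They are
$$0,\ 1,\ \frac32,\ \frac53,\ \frac74,\ \frac{11}{6},\ 2,$$
and the rational numbers $x$ such that
$$\frac{13}{6}\leq x\leq\frac52,\qquad \varphi(\den(x))\leq 12,\qquad x\neq\frac{29}{13},\ \frac{57}{26}.$$
\item Let $x\in[5/2,3]$ be rational. If $\varphi(\den(x))\leq 12$, then $x\in\cC$. If $x\in\cC$, then $\varphi(\den(x))\leq 20$. Each of the values $16$, $18$, $20$ is attained by some $x\in\cC\cap[5/2,3]$.
\item The largest element of $\cC$ below $3$ is $3-1/66$.
\end{enumerate}
The same statements hold for varieties of Fano type, and for klt Fano varieties with class group $\Z$.
\end{theorem}

There are $134$ fractions in $(5/2,3)$ with $12<\varphi(\den(x))\leq 20$. We show that some of them occur, but we do not decide all of them.

By a formula of Moraga (Theorem \ref{thm:cox}), $\hat c(X)$ is a local invariant of the Cox ring of $X$. The values up to $2$ follow at once from that formula and the list of Du Val singularities, so the content of Theorem \ref{thm:main} lies in the interval $(2,3)$. There it rests on the following result about threefolds.

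\begin{theorem}\label{thm:local}
Let $(H,0)$ be a Gorenstein canonical threefold singularity. Suppose that the log canonical threshold $\tau$ of its maximal ideal is less than $1$.
\begin{enumerate}
\item If $\tau>1/2$, then $\tau\leq 5/6$, $\varphi(\den(\tau))\leq12$, and $\tau\neq 10/13,\,21/26$.
\item In all cases $\varphi(\den(\tau))\leq20$. In particular, $\tau\geq1/66$.
\end{enumerate}
Every value allowed by (1) occurs, and so does $1/66$.
\end{theorem}

The singularity need not be isolated or a hypersurface. The condition $\varphi(N)\leq 20$ is familiar from non-symplectic automorphisms of K3 surfaces \cite{Nik79}, and the number $66$ from the theory of complements in low dimension; see \cite{Sho00} and \cite[Example 10.2]{Comp26}.

\noindent\textit{Idea of the proof of Theorem \ref{thm:main}}. Gorenstein canonical threefold singularities have unbounded embedding dimension, so we cannot proceed by listing equations. There are three steps.
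\begin{itemize}
\item \textbf{Reduction to a Weierstrass equation:} If $\tau>1/2$, then a general projection $H\to\C^2$ compactifies to a family of curves of genus one. Its Weierstrass model has the same threshold, which can then be read off from a Newton polygon in the plane.
\item \textbf{Bounding the denominator:} The maximal ideal has exactly one jumping number in $(0,1)$, and the jump has length one. Unless $\varphi(\den(\tau))\leq2$, this produces a surface with $p_g=1$ and an automorphism that acts on the $2$-form with order $\den(\tau)$. Noether's formula then gives the bound.
\item \textbf{The construction of examples:} We realize the thresholds on weighted homogeneous hypersurfaces with four monomials. Adding one more monomial in new variables turns each hypersurface into a Cox ring, without changing the invariant.
\end{itemize}

\noindent\textit{Sketch of the paper}. Section \ref{sec:prelim} recalls the relation between complexity and Cox rings. Section \ref{sec:thresholds} computes thresholds on the hypersurfaces that we need. Section \ref{sec:examples} constructs the examples and deduces the two theorems above from the results of the last two sections. Section \ref{sec:genusone} treats thresholds greater than $1/2$, and Section \ref{sec:den} bounds the denominators.

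\section{Preliminaries}\label{sec:prelim}

We follow \cite{KM98} for singularities of pairs and \cite{Laz04} for multiplier ideals. A Gorenstein singularity is klt if and only if it is canonical.

\subsection{Complexity and Cox Rings}

\begin{definition}
The \emph{absolute complexity} of a normal projective variety $X$ is
$$\hat c(X)\coloneqq\inf\{\dim X+\operatorname{rank}\Cl(X)-|B|\},$$
where $B$ runs over the effective $\R$-divisors such that $(X,B)$ is lc and $K_X+B\sim_{\R}0$. For a Gorenstein klt germ $(Y,y)$ at a closed point with maximal ideal $\fm$, we put
$$\lambda(Y)\coloneqq\lct(Y;\fm),\qquad c(Y)\coloneqq\dim Y-\lambda(Y).$$
\end{definition}

\begin{theorem}[{\cite{GOST15,Bra22}, \cite[Lemma 4.4]{Mor26}}]\label{thm:cox}
Let $X$ be a projective variety of Fano type. Let $Y$ be the spectrum of its Cox ring, taken at the maximal homogeneous ideal. Then $Y$ is Gorenstein and klt, and $\hat c(X)=c(Y)$.
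\end{theorem}

\subsection{Hyperplane Sections}

The next lemma is standard (cf.\ \cite[Lemma 4.5]{Mor26}). A \emph{general} element of $\fm$ means a general linear combination of a set of generators.

\begin{lemma}\label{lem:cut}
Let $(Y,y)$ be a Gorenstein germ of dimension at least $2$, and let $Y_1$ be the divisor of a nonzerodivisor $u\in\fm$.
\begin{enumerate}
\item If $Y_1$ is klt, then $Y$ is klt and $c(Y)\leq c(Y_1)$.
\item If $Y$ is klt, $\lambda(Y)>1$, and $u$ is general, then $Y_1$ is klt and $c(Y_1)=c(Y)$.
\item If $Y$ is klt, $\lambda(Y)\leq1$, and $u$ is general, then $\lct(Y;Y_1)=\lambda(Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By inversion of adjunction \cite[Theorem 5.50]{KM98}, $(Y_1,\fm^t)$ is klt if and only if $(Y,Y_1,\fm^t)$ is plt. In that case $(Y,\fm^{1+t})$ is lc, because $u\in\fm$. This proves (1). On a log resolution of $\fm$, the divisor of a general $u$ is the divisor of $\fm$ plus a smooth transverse divisor. Hence, for $t\geq0$, the pair $(Y,Y_1,\fm^t)$ is plt exactly when $1+t<\lambda(Y)$, which gives (2). The same resolution gives (3).
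\end{proof}

\begin{lemma}\label{lem:reduce}
Let $(Y,y)$ be a Gorenstein klt germ with $c(Y)\leq3$. Then either
$$c(Y)\in\left\{0,1,\tfrac32,\tfrac53,\tfrac74,\tfrac{11}6,2,3\right\},$$
or $c(Y)=3-\lambda(H)$ for a Gorenstein canonical threefold germ $H$ with $\lambda(H)<1$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:cut}(2) we may assume that $\lambda(Y)\leq1$. If $\lambda(Y)=1$, then $c(Y)$ is a nonnegative integer. Otherwise $\dim Y$ is $2$ or $3$. In dimension $2$ the germ is Du Val, and $\fm$ cuts out the fundamental cycle on the minimal resolution. So $1/\lambda(Y)$ is the largest coefficient of that cycle, which is $1,2,3,4,6$ for the types $A,D,E_6,E_7,E_8$.
\end{proof}

\section{Thresholds of Hypersurface Singularities}\label{sec:thresholds}

We need two computations. The first one handles our examples. It uses the toric resolution of a Newton non-degenerate hypersurface \cite{Var76} and the resulting formula for log discrepancies, as in \cite[Theorem 3.3]{ELW24}.

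\begin{proposition}\label{prop:newton}
Let $F$ be a sum of four monomials in four variables, with linearly independent exponent vectors. Assume that $F$ is homogeneous for positive weights $w_1,\dots,w_4$, of which $w_4$ is the smallest. Assume also that, for some $0<r<1$, the point $p=(1,1,1,r)$ is a convex combination of the four exponent vectors with positive coefficients. Then $H=\{F=0\}$ is klt, and $\lambda(H)=1-r$ at the origin.
\end{proposition}

\begin{proof}
The four monomials are \'etale coordinates on the torus. So every nonempty partial sum of them has smooth zero locus there, and $F$ is non-degenerate along every face of its Newton polyhedron. Take a smooth fan refining the normal fans of the Newton polyhedra of $F$ and of $\fm$. It gives a log resolution of $(\A^4,H,\fm^t)$ on which the strict transform of $H$ is smooth. The toric divisor of a primitive vector $\beta\in\Z^4_{\geq0}$ has log discrepancy
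$$|\beta|-\beta(F)-t\min_i\beta_i,$$
where $|\beta|=\sum\beta_i$ and $\beta(F)$ is the least value of $\beta$ on the exponents of $F$. Now
$$|\beta|-\beta(F)=(1-r)\beta_4+\bigl(\beta(p)-\beta(F)\bigr).$$
The last bracket is nonnegative, and it vanishes only when $\beta$ is proportional to $w$. Thus $|\beta|-\beta(F)$ is always positive. So $(\A^4,H)$ is plt, and $H$ is normal and klt. Moreover $|\beta|-\beta(F)\geq(1-r)\min_i\beta_i$, with equality on the ray of $w$. Inversion of adjunction gives $\lambda(H)=1-r$.
\end{proof}

The second computation concerns arbitrary Weierstrass equations. Let $U$ be a small analytic neighborhood of $0\in\C^2$, with coordinates $z,u$, and let $\fn=(z,u)$. Let $f,g$ be holomorphic functions on $U$ with $4f^3+27g^2\not\equiv0$. We denote by $W\subset\PP^2\times U$ the family of plane cubics
\begin{equation}\label{eq:weier}
x^2+y^3+fy+g=0,
\end{equation}
and we put $\fa\coloneqq(f^3,g^2)$. The hypersurface $W$ is smooth in codimension $1$, hence normal. The following is a form of Kodaira's canonical bundle formula.

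\begin{lemma}\label{lem:kodaira}
For $t\geq 0$, the pair $(W,\fn^t)$ is lc along the fiber over $0$ if and only if $(U,\fa^{1/12}\fn^t)$ is lc at $0$.
\end{lemma}

\begin{proof}
Take a log resolution $U'\to U$ of $\fa\fn$. Near a point over $0$, choose coordinates $s_1,s_2$ in which $\fa$, $\fn$, and the Jacobian are monomial. Write $\fa\cO_{U'}=(s^m)$ with $m=(m_1,m_2)$. Let $a_i$ be the log discrepancy of $\{s_i=0\}$ for $(U,\fa^{1/12}\fn^t)$.

Pass to the cover $s_i=\sigma_i^{12}$. There $f=\sigma^{4m}f'$ and $g=\sigma^{6m}g'$, and one of $f',g'$ is a unit. The substitution $x=\sigma^{3m}x'$, $y=\sigma^{2m}y'$ gives a Weierstrass family $W'$ with coefficients $f',g'$, whose fibers are smooth or nodal. Since $dy/x=\sigma^{-m}dy'/x'$, the crepant pullback of $(W,\fn^t)$ is
$$\Bigl(W',\ \sum_{i=1}^2(1-12a_i)\{\sigma_i=0\}\Bigr).$$
The fibers are nodal, so $(W',\{\sigma_1\sigma_2=0\})$ is lc by inversion of adjunction \cite{Kaw07}. The displayed sub-pair is therefore lc exactly when $a_1,a_2\geq0$. Log canonicity is unchanged by crepant proper modifications and crepant finite covers, so the lemma follows.
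\end{proof}

\begin{definition}\label{def:W}
Let $\cW$ be the set of numbers
$$r=\frac{jq+il}{jd'+id}\qquad\text{satisfying}\qquad\frac{j+l}{d}\leq r<1,$$
where $d,d'\in\{4,6\}$, and $i,j,l,q$ are integers with $1\leq i\leq d'$, $j\geq1$, and $l,q\geq0$.
\end{definition}

\begin{theorem}\label{thm:weier}
Suppose that the largest $t$ for which $(W,\fn^t)$ is lc along the fiber over $0$ equals $1-r$, with $0<r<1$. Then $r\in\cW$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:kodaira}, the pair $(U,\fa^{1/12}\fn^{1-r})$ is lc, and some divisor $E$ with center $0$ has log discrepancy $0$. Both facts remain true if we replace $\fa$ by $\fa+\fn^k$ with $k\geq\ord_E\fa$, and this ideal is generated by polynomials. By \cite[Theorem 1]{Kaw17}, the minimal log discrepancy of an lc pair at a smooth point of a surface is computed by a weighted blow-up. The exceptional divisor of that blow-up has log discrepancy $0$ for the enlarged ideal, hence also for $\fa$. After a change of coordinates, its valuation is proportional to the monomial valuation with weights $\sigma_0\geq1$ on $z$ and $1$ on $u$.

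Let $P$ be the set consisting of the points $(a/4,b/4)$ for the monomials $z^au^b$ of $f$, and the points $(a/6,b/6)$ for those of $g$. Put
$$\psi(\sigma)\coloneqq\min_{(\alpha,\beta)\in P}\bigl((\alpha-1)\sigma+\beta\bigr).$$
This function is concave and piecewise linear. For $\sigma\geq1$, the monomial valuation with weights $(\sigma,1)$ has log discrepancy $r-\psi(\sigma)$. Therefore
$$r=\psi(\sigma_0)=\max_{\sigma\geq1}\psi(\sigma).$$

Suppose first that $\sigma_0=1$, or that a point of $P$ with $\alpha=1$ attains $\psi(\sigma_0)$. Then $r\in\frac1d\Z$ for some $d\in\{4,6\}$. Taking $d'=d$, $i=j=1$, $l=0$, and $q=2dr$ shows that $r\in\cW$.

Otherwise $\psi$ has positive slope just to the left of $\sigma_0$ and negative slope just to the right. So $\psi(\sigma_0)$ is attained at two points
$$\Bigl(1+\frac jd,\ \frac ld\Bigr)\qquad\text{and}\qquad\Bigl(1-\frac i{d'},\ \frac q{d'}\Bigr)$$
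of $P$, with $d,d'\in\{4,6\}$, $j\geq1$, $1\leq i\leq d'$, and $l,q\geq0$. This means that
$$dr=j\sigma_0+l,\qquad d'r=q-i\sigma_0.$$
Eliminating $\sigma_0$ gives the formula in Definition \ref{def:W}, and $\sigma_0\geq1$ gives the inequality.
\end{proof}

\begin{lemma}\label{lem:arith}
Consider the following conditions on a rational number $r$:
\begin{equation}\label{eq:cond}
\frac16\leq r<1,\qquad\varphi(\den(r))\leq12,\qquad r\neq\frac3{13},\ \frac5{26}.
\end{equation}
Every $r$ satisfying \eqref{eq:cond} lies in $\cW$. Every $r\in\cW$ with $r<1/2$ satisfies \eqref{eq:cond}.
\end{lemma}

\begin{proof}
The integers $N$ with $\varphi(N)\leq12$ are the divisors of
$$16,\ 22,\ 24,\ 28,\ 30,\ 36,\ 42,$$
together with $13$, $20$, and $26$. Take $j=1$ and $l=0$. For $d=6$, the denominator $d'+6i$ takes each of the seven displayed values, and the only constraint is $1/6\leq r<1$. For $d=4$, the denominator $d'+4i$ takes the values $20$ and $26$, and the constraint is $1/4\leq r<1$. The only reduced fractions in $[1/6,1/4)$ with denominator $13$, $20$, or $26$ are $3/13$ and $5/26$. This proves the first claim.

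Conversely, let $r\in\cW$ with $r<1/2$. Then $r\geq1/6$ and $j+l<d/2$, so $j\leq 2$. If $j=1$, then $\den(r)$ divides
$$d'+id\in\{8,10,12,14,16,18,20,22,24,26,28,30,36,42\}.$$
The value $26$ requires $d=4$, and then $r\geq1/4$. If $j=2$, then $d=6$ and $l=0$, so $r=q/(d'+3i)\geq1/3$, with
$$d'+3i\in\{7,9,10,12,13,15,16,18,21,24\}.$$
In both cases \eqref{eq:cond} holds.
\end{proof}

\section{The examples and their Cox rings}\label{sec:examples}

We first show that the whole of $\cW$ is realized by weighted homogeneous hypersurfaces. We then pass from such hypersurfaces to Fano varieties.

\begin{theorem}\label{thm:examples}
Let $r\in\cW$ be given by $d,d',i,j,l,q$, and put $\epsilon=(6-d)/2$ and $\epsilon'=(6-d')/2$. Then the hypersurface $H\subset\A^4$ defined by
$$x^2+y^3+y^{\epsilon}z^{d+j}u^l+y^{\epsilon'}z^{d'-i}u^q=0$$
is weighted homogeneous and klt, and $c(H)=2+r$.
\end{theorem}

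\begin{theorem}\label{thm:realize}
Let $H\subset\A^{k+1}$ be a klt hypersurface whose equation $F$ is homogeneous for positive weights. For $n\gg0$, the ring
$$R=\C[x_0,\dots,x_k,t_1,\dots,t_n]/(F+t_1\cdots t_n)$$
is the Cox ring of a klt Fano variety $X$ with $\Cl(X)\cong\Z$ and $\hat c(X)=c(H)$.
\end{theorem}

For instance, Theorem \ref{thm:examples} includes the following hypersurfaces.
$$
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|c|c|c}
\text{equation}&(d,d',i,j,l,q)&r&\varphi(\den(r))\\ \hline
x^2+y^3+z^7+u^7&(6,6,6,1,0,7)&1/6&2\\
x^2+y^3+z^{10}+yzu^6&(6,4,3,4,0,6)&12/17&16\\
x^2+y^3+z^{11}+z^2u^{10}&(6,6,4,5,0,10)&25/27&18\\
x^2+y^3+z^{11}+u^{13}&(6,6,6,5,0,13)&65/66&20
\end{array}
$$

\begin{proof}[\bf Proof of Theorem \ref{thm:main} and Theorem \ref{thm:local}]
Part (1) of Theorem \ref{thm:local} follows from Theorem \ref{thm:genusone} below and Lemma \ref{lem:arith}. Part (2) is Theorem \ref{thm:den} below, together with the fact that $\varphi(N)\leq20$ implies $N\leq66$. The values are attained by Theorem \ref{thm:examples}, Lemma \ref{lem:arith}, and the last row of the table.

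By Theorem \ref{thm:cox} and Lemma \ref{lem:reduce}, Theorem \ref{thm:local} gives all the restrictions in Theorem \ref{thm:main}, for every variety of Fano type.

For existence, Theorem \ref{thm:realize} shows that it suffices to find a weighted homogeneous klt hypersurface with each value of $c$. A smooth point and the Du Val points give $0,1,3/2,5/3,7/4,11/6$. The cones over a smooth cubic surface and a smooth quartic threefold give $2$ and $3$. The remaining values come from Theorem \ref{thm:examples}, Lemma \ref{lem:arith}, and the table. Finally, a direct count shows that $59$ numbers $r\leq1/2$ satisfy \eqref{eq:cond}, so $\cC\cap[0,5/2]$ has $7+59=66$ elements.
\end{proof}

We now prove the two theorems of this section.

\begin{proof}[Proof of Theorem \ref{thm:examples}]
Put $N=jd'+id$ and $\sigma=(dr-l)/j$. Then $\sigma\geq1$ and $d'r=q-i\sigma$. Give $x,y,z,u$ the weights
$$3,\quad 2,\quad\frac{\sigma}{\sigma+r},\quad\frac1{\sigma+r}.$$
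The last weight is the smallest. The monomials $z^{d+j}u^l$ and $z^{d'-i}u^q$ have degrees $d$ and $d'$, so the equation is homogeneous of degree $6$. The vectors $(d+j,l)/d$ and $(d'-i,q)/d'$ are distinct and both have degree $1$. Hence they are linearly independent, and so are the four exponent vectors.

Combine the exponent vectors, in the order in which they appear, with the positive coefficients
$$\frac12,\qquad\frac13\Bigl(1-\frac{i\epsilon+j\epsilon'}{N}\Bigr),\qquad\frac iN,\qquad\frac jN.$$
These sum to $1$ because $3-\epsilon=d/2$ and $3-\epsilon'=d'/2$. The resulting point is $(1,1,1,r)$. Proposition \ref{prop:newton} shows that $H$ is klt and $c(H)=3-(1-r)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:realize}]
Let $Y=\operatorname{Spec}R$. The elements $t_1,\dots,t_n$ form a regular sequence that cuts out $H$. By Lemma \ref{lem:cut}(1), $Y$ is klt at the origin and $c(Y)\leq c(H)$.

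By inversion of adjunction, there is a divisorial valuation $\nu$ centered at $0\in\A^{k+1}$ whose log discrepancy $A(\nu)$ satisfies $A(\nu)-\nu(F)=\lambda(H)\,b$, where $b=\nu(\fm)$. Extend $\nu$ monomially to $\A^{k+1+n}$ by giving each $t_i$ the weight $b$. The extension has log discrepancy $A(\nu)+nb$ and takes the value $b$ on the maximal ideal. Once $nb\geq\nu(F)$, it takes the value $\nu(F)$ on $F+t_1\cdots t_n$. So $\lambda(Y)\leq\lambda(H)+n$, and we conclude that $c(Y)=c(H)$.

The polynomial $F$ is irreducible, because $H$ is normal and connected. Hence $R$ is a domain and each $t_i$ is prime in $R$. Inverting $t_1\cdots t_{n-1}$ gives a localization of a polynomial ring. By Nagata's criterion, $R$ is factorial.

Take $n\geq3$, and scale the weights $w_0,\dots,w_k$ so that they are integers and $F$ has degree $D\geq n$. Give $t_1,\dots,t_{n-1}$ weight $1$ and $t_n$ weight $D-n+1$. Then $R$ is positively graded, so $Y$ is klt everywhere. The group $\mathbb{G}_m$ acts freely outside $\{t_1=t_2=0\}$, which has codimension $2$ in $Y$. It follows that $X=\operatorname{Proj}R$ is klt, has class group $\Z$, and has Cox ring $R$ \cite[Section 1.6]{ADHL15}. By adjunction, $-K_X=\cO_X(w_0+\dots+w_k)$ is ample. Theorem \ref{thm:cox} now gives $\hat c(X)=c(Y)=c(H)$.
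\end{proof}

\section{Computation of the thresholds greater than one half}\label{sec:genusone}

In the last two sections, $(H,0)$ is a Gorenstein canonical threefold germ with maximal ideal $\fm$, and $\tau=\lambda(H)<1$. We fix a generator $\Omega$ of $\omega_H$.

\begin{theorem}\label{thm:genusone}
If $\tau>1/2$, then $1-\tau\in\cW$.
\end{theorem}

Let $z,u\in\fm$ be general, and let $C=\{z=u=0\}$. This is a Gorenstein curve germ. By Bertini's theorem it is smooth away from $0$, hence reduced. The assumption $\tau>1/2$ enters only through the next lemma.

\begin{lemma}\label{lem:poles}
If $\tau>1/2$, then a generator of $\omega_C$ has a pole of order exactly $2$ on every branch of the normalization of $C$.
\end{lemma}

\begin{proof}
The germ $H$ is singular, since $\tau<1$.

\noindent\textbf{Case 1:} $H$ has multiplicity $2$.

A Cohen--Macaulay germ of multiplicity $2$ is a hypersurface. So $H$ has an analytic equation $x^2+h(y_1,y_2,y_3)=0$, where $h$ has some order $e\geq2$. If $e=2$, then a general hyperplane section is Du Val of type $A$, and Lemma \ref{lem:cut}(1) gives $\tau>1$. Thus $e\geq3$. The monomial valuation with weights $(e,2,2,2)$ gives $\tau\leq(6-e)/2$, so $e\leq4$. Restricting the equation to a smooth surface with general tangent plane, we see that $C$ is an ordinary cusp if $e=3$ and a tacnode if $e=4$. The lemma holds for both.

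\noindent\textbf{Case 2:} $H$ has multiplicity at least $3$.

By Reid's theorem \cite[Theorem 2.11]{Rei80} (see also \cite[Theorem 5.35]{KM98}), the blow-up $\pi\colon H'\to H$ of $\fm$ is normal and $K_{H'}=\pi^*K_H$. Write $\fm\cO_{H'}=\cO_{H'}(-G)$. Each component of $G$ has log discrepancy $1$, so its multiplicity in $G$ is at most $1/\tau<2$. Hence the Cartier divisor $G$ is generically reduced, and $G$ and $H'$ are both smooth at its general points.

The strict transforms of $\{z=0\}$ and $\{u=0\}$ restrict to general hyperplane sections of the projective surface $G$. They therefore meet $G$ transversely in finitely many such points, and their intersection is the normalization of $C$. Near one of these points, let $s$ be an equation of $G$, and write $z=sz'$ and $u=su'$. Then $s,z',u'$ are local coordinates. The generator of $\omega_C$ is the residue of
$$\frac{\Omega}{zu}=(\text{unit})\cdot\frac{ds\wedge dz'\wedge du'}{s^2z'u'},$$
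which has a double pole at $s=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:genusone}]
We work analytically. Suppose that $C$ has $k$ branches. By Lemma \ref{lem:poles}, the conductor has colength $2k$ in the normalization. Since $C$ is Gorenstein, its $\delta$-invariant is $k$.

Cap off each branch with a disc. We obtain a compact connected curve $\overline C$ whose normalization consists of $k$ copies of $\PP^1$, and whose only singularity is $(C,0)$. Then $\chi(\cO_{\overline C})=k-\delta=0$, so $h^0(\omega_{\overline C})=1$. The line bundle $\omega_{\overline C}$ has degree $-2+2=0$ on each component, so a nonzero section of it vanishes nowhere. Thus $\omega_{\overline C}$ is trivial.

The map $(z,u)\colon(H,0)\to(\C^2,0)$ is a flat deformation of $(C,0)$. For a reduced compact curve, the map from its Kuranishi space to the semiuniversal deformation space of its singularities is smooth, because coherent sheaves on a curve have no $H^2$. So there is a proper flat family $\rho\colon\cX\to U$ over a neighborhood $U$ of $0\in\C^2$, with central fiber $\overline C$, such that $(\cX,0)\cong(H,0)$ over $U$.

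The morphism $\rho$ is smooth along $\overline C\setminus\{0\}$. After shrinking $U$, the space $\cX$ is normal, the general fiber is smooth, and every fiber is a reduced connected Gorenstein curve of arithmetic genus one. By cohomology and base change, we may also assume that $\omega_{\cX/U}$ has a nowhere vanishing section $\eta$.

Choose a section $\Sigma$ of $\rho$ through a smooth point of $\overline C$. On each fiber and for each $n\geq1$, the group $H^1(\cO(n\Sigma))$ is dual to $H^0(\cO(-n\Sigma))=0$. So $\rho_*\cO(n\Sigma)$ is free of rank $n$ and commutes with base change. In particular, there are functions $y$ and $x$ with poles of exact orders $2$ and $3$ along $\Sigma$ and no other poles. The usual relation in $\rho_*\cO(6\Sigma)$ can be put in the form \eqref{eq:weier}. We obtain a proper morphism $\cX\to W$ that is an isomorphism on smooth fibers.

The relative form $dy/x$ is $\eta$ times a meromorphic function on $U$. Both forms are regular and nonzero along $\Sigma$, so this function is a unit. Hence $\cX\to W$ is crepant.

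We have $(u)\subset(z,u)\subset\fm$ on $H$, so Lemma \ref{lem:cut}(3) gives $\lct(H;(z,u))=\tau$. At the other points of $\overline C$, the threshold of $(z,u)$ is $2$. The threshold of $\fn=(z,u)$ along the central fiber is therefore $\tau$ on $\cX$, and hence on $W$. Theorem \ref{thm:weier} shows that $1-\tau\in\cW$.
\end{proof}

\section{Computation of the bound on denominators}\label{sec:den}

When $\tau\leq1/2$, the curve $C$ can have higher genus, and we use Hodge theory instead. The comparison between jumping numbers and cyclic covers below goes back to Esnault--Viehweg \cite{EV92} and Budur \cite{Bud03}. The last step is Nikulin's argument for K3 surfaces \cite{Nik79}.

\begin{theorem}\label{thm:den}
The denominator $N$ of $\tau$ satisfies $\varphi(N)\leq20$.
\end{theorem}

Let $\pi\colon V\to H$ be a projective log resolution with $\fm\cO_V=\cO_V(-G)$, and write $G=\sum N_iE_i$. Each $E_i$ is a projective surface. For general $u\in\fm$, the divisor of $u$ on $V$ is $S+G$, where $S$ is reduced and the support has simple normal crossings.

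Let $M$ be a common multiple of the $N_i$. Let $p\colon V'\to V$ be the normalization of the cover $t^M=u$, and put $Z\coloneqq p^{-1}(G)_{\mathrm{red}}$. This is a projective surface, possibly reducible, with an action of $\mu_M$.

\begin{lemma}\label{lem:h2}
The space $H^2(Z,\cO_Z)$ is one-dimensional, and $\mu_M$ acts on it through a character of order $N$.
\end{lemma}

\begin{proof}
For $c\in\frac1M\Z\cap[0,1)$, let $E^c$ be the sum of those $E_i$ for which $cN_i\in\Z$. For a rational function $h$ on $V$, the function $ht^{cM}$ is regular on $V'$ if and only if $\operatorname{div}(h)+\lfloor cG\rfloor\geq0$. It also vanishes on $Z$ if and only if $\operatorname{div}(h)+\lfloor cG\rfloor\geq E^c$. Thus
$$p_*\cO_Z=\bigoplus_c\cO_{E^c}(\lfloor cG\rfloor)\,t^{cM}.$$
We have $R^1\pi_*\cO_V(K_{V/H}-\lfloor cG\rfloor)=0$ by Kawamata--Viehweg vanishing. Together with Serre duality on $E^c$, this gives
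\begin{equation}\label{eq:jump}
H^2\bigl(E^c,\cO_{E^c}(\lfloor cG\rfloor)\bigr)^\vee\cong\frac{\pi_*\cO_V(K_{V/H}+E^c-\lfloor cG\rfloor)}{\pi_*\cO_V(K_{V/H}-\lfloor cG\rfloor)}.
\end{equation}

For $c=0$, both sheaves on the right equal $\cO_H$, because $H$ is canonical and $E^0$ is exceptional. For $0<c<1$, the right side is the quotient of multiplier ideals $\mathcal J(\fm^{c-\varepsilon})/\mathcal J(\fm^c)$, where $0<\varepsilon\ll1$.

Now $\mathcal J(\fm^c)=\cO_H$ exactly when $c<\tau$. For $\tau\leq c<1$, this ideal is proper, and it contains $\fm$ because $K_{V/H}\geq0$. So it equals $\fm$. Hence \eqref{eq:jump} is one-dimensional for $c=\tau$, which lies in $\frac1M\Z$, and is zero for all other $c$. The group $\mu_M$ acts on that summand by $\zeta\mapsto\zeta^{\tau M}$, a character of order $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:den}]
The pair $(V',p^{-1}(S+G)_{\mathrm{red}})$ is lc, and $Z$ is a union of its lc centers. So $Z$ is Du Bois \cite[Theorem 1.4]{KK10}, and
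$$\operatorname{Gr}^0_FH^2(Z,\C)=H^2(Z,\cO_Z).$$
The mixed Hodge structure on $H^2(Z,\Q)$ has weights in $\{0,1,2\}$. By Lemma \ref{lem:h2}, there is exactly one weight $w$ with $h^{0,w}\neq0$, and $h^{0,w}=1$. A generator of $\mu_M$ acts on the rational vector space $\operatorname{Gr}^W_wH^2(Z,\Q)$ with a primitive $N$th root of unity as an eigenvalue. So this space has dimension at least $\varphi(N)$.

If $w=0$, its dimension is $h^{0,0}=1$. If $w=1$, its dimension is $2h^{0,1}=2$. In both cases $\varphi(N)\leq2$.

Suppose that $w=2$. Let $\widetilde Z$ be the minimal resolution of the normalization of $Z$. Then $\operatorname{Gr}^W_2H^2(Z,\Q)$ injects into $H^2(\widetilde Z,\Q)$ \cite[Proposition 8.2.5]{Del74}, so $H^2(\widetilde Z,\cO_{\widetilde Z})\neq0$. On the other hand, the map
$$H^2(Z,\cO_Z)\longrightarrow H^2(\widetilde Z,\cO_{\widetilde Z})$$
is surjective. Indeed, normalization changes the structure sheaf only in dimension at most $1$, and the higher direct image of $\cO$ under the resolution has finite support. So this map is an equivariant isomorphism. Exactly one component of $\widetilde Z$ therefore has nonzero geometric genus, and that genus is $1$.

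The group $\mu_M$ preserves this component, and it acts on its unique minimal model $T$. The action on $H^2(T,\cO_T)$ has order $N$. Since $p_g(T)=1$ and $K_T^2\geq0$, Noether's formula gives
$$b_2(T)=22-8q(T)-K_T^2\leq22.$$
The characteristic polynomial of a generator of $\mu_M$ on $H^2(T,\Q)$ is divisible by the $N$th cyclotomic polynomial. It also has the root $1$, because $T$ has an invariant ample class. As $N\geq2$, we obtain $\varphi(N)\leq21$. Finally, $\varphi(N)$ is even for $N>2$, so $\varphi(N)\leq20$.
\end{proof}

\begin{remark}
Theorem \ref{thm:genusone} does not hold for all $\tau<1$. Consider
$$H=\{x^2+y^5+z^6+yzu^4=0\},$$
which is homogeneous for the weights $(60,24,20,19)$. The point $(1,1,1,16/19)$ is the convex combination of the exponent vectors with coefficients $1/2$, $3/19$, $5/38$, $4/19$. By Proposition \ref{prop:newton} and Theorem \ref{thm:realize}, we have $\lambda(H)=3/19$ and $2+16/19\in\cC$. However, an element of $\cW$ whose denominator is divisible by $19$ must have $jd'+id=38$. This forces $l=0$ and $j\in\{3,5\}$, so the element has the form $3q/38$ or $5q/38$. Thus $16/19\notin\cW$. Deciding the remaining fractions in $(5/2,3)$ will therefore require a study of the singularities whose general curve section has genus greater than one.
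\end{remark}

\end{document}
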